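\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}

\title{A computer-free proof that a symmetric\\ conference matrix of order 86 exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verma recently found a symmetric conference matrix $C$ of order $86$, and
with it a strongly regular graph with parameters $(85,42,20,21)$. The
identity $C^2=85I$ was established by multiplying out. We give a proof
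that can be checked by hand. A commutation argument modulo a prime of
norm $2$ shows that the main part of this quadratic identity follows from
one intertwining relation between $6\times6$ matrices. That relation
consists of twelve short identities among seventh roots of unity, all of
which are written out.
\end{abstract}

\section{Introduction}

Let $C$ be a symmetric matrix of order $n$ whose diagonal entries are $0$
and whose other entries are $\pm1$. It is a \emph{symmetric conference
matrix} if $C^2=(n-1)I$. For $n\ge6$, having such a matrix is the same as
having a strongly regular graph with parameters
$\bigl(n-1,\frac{n-2}2,\frac{n-6}4,\frac{n-2}4\bigr)$; see
\cite[\S8.2]{BvM}.

Paley's construction covers the orders $n\equiv2\pmod4$ for which $n-1$ is
a prime power. The first three feasible orders beyond $2$ that it misses
are $46$, $66$ and $86$. They were obtained by Mathon \cite{Mathon},
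Gritsenko \cite{Gritsenko} and Verma \cite{Verma}, respectively. This note
gives a new proof of the last result.

\begin{theorem}[Verma]\label{thm:main}
A symmetric conference matrix of order $86$ exists, and so does a strongly
regular graph with parameters $(85,42,20,21)$.
\end{theorem}

The only earlier proof known to us is that of \cite{Verma}. It exhibits a
bordered $12\times12$ array of circulants of order $7$ and appeals to a
direct computation of $1008$ sums, each of $84$ products
\cite[Lemma~2.1]{Verma}. Symmetry and the automorphism group of order $21$
found there would still leave $176$ off-diagonal sums.

We keep Verma's matrix and its group, but compute none of these sums.
Evaluating the circulants at roots of unity, a standard step used for
instance in \cite{Gritsenko}, separates a small part, which we diagonalize,
from the equation $N^2+N=21I$ for a Hermitian matrix $N$ of order $12$.
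Split $N^2+N-21I$ into four blocks of order $6$. The point of the proof is
that only the off-diagonal block needs to be computed. Once it vanishes,
the first diagonal block commutes with the corresponding block of $N$ and
has zero diagonal, and this forces it to vanish. The second diagonal block
then vanishes too. The use of the off-diagonal block to compare
complementary principal submatrices is familiar in the opposite direction,
when the conference property is known; see \cite{HPM}.

Section~\ref{sec:matrix} defines $C$ and reduces the theorem to the
equation for $N$. Section~\ref{sec:identity} proves that equation, and
Section~\ref{sec:graph} passes to the graph. No result of \cite{Verma} is
assumed. What is simplified is the verification, which is still finite but
now fits on the page. The matrix itself comes from Verma's computer search,
and we have no construction that explains it.

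\section{The matrix}\label{sec:matrix}

Let $\zeta=e^{2\pi\mathrm{i}/7}$. For a proper subset $T$ of $\Z/7\Z$ put
$[T]=\sum_{r\in T}\zeta^r$, so that for example $[016]=1+\zeta+\zeta^6$.
The number $[T]$ determines $T$. If $T$ is nonempty, then $-[T]$ is the sum
over the complement of $T$. A prime denotes the automorphism
$\zeta\mapsto\zeta^2$ of $\Z[\zeta]$. It fixes
\[
 \al=[124]\quad\text{and}\quad\be=[356]=\bar\al,
 \qquad\text{where}\quad \al+\be=-1,\quad\al\be=2 .
\]
Define a matrix with rows and columns numbered $0,\dots,11$ by
\[
 N=\begin{pmatrix}E&B\\ B^*&D\end{pmatrix},
\]
where row $i$ of $B$ is $(z_i,z_i',z_i'',w_i,w_i',w_i'')$ and
\[
 E=\begin{pmatrix}
 -1&\be&\be&1&-\al&-\be\\
 \al&-1&\be&-\be&1&-\al\\
 \al&\al&0&-\al&-\al&-\be\\
 1&-\al&-\be&0&-\be&-\be\\
 -\be&1&-\be&-\al&0&-\be\\
 -\al&-\be&-\al&-\al&-\al&-1
 \end{pmatrix},
 \qquad
 \begin{array}{c|rr}
 i&z_i&w_i\\ \hline
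 0&[012]&-[356]\\
 1&[235]&-[126]\\
 2&-[15]&[235]\\
 3&-[146]&-[145]\\
 4&-[026]&-[236]\\
 5&[245]&[06]
 \end{array}
\]
\[
 D=\begin{pmatrix}
 {[34]}&-[125]&-[136]&-[6]&[2]&[016]\\
 -[256]&[16]&-[234]&[025]&-[5]&[4]\\
 -[146]&-[345]&[25]&[1]&[034]&-[3]\\
 -[1]&[025]&[6]&-[016]&[136]&[234]\\
 {[5]}&-[2]&[034]&[146]&-[025]&[256]\\
 {[016]}&[3]&-[4]&[345]&[125]&-[034]
 \end{pmatrix}.
\]
The blocks keep the numbering they have in $N$. By inspection $N$ is
Hermitian, and
\begin{equation}\label{eq:sigma}
 N_{\sigma(i)\sigma(j)}=N_{ij}'\qquad\text{for }\sigma=(6\,7\,8)(9\,10\,11).
\end{equation}

Write $N_{ij}=[T_{ij}]$. Then $T_{ji}=-T_{ij}$ and $0\notin T_{ii}$. Take
two points $\infty_1,\infty_2$ and twelve \emph{cells}
$\{i\}\times\Z/7\Z$. Call the cells $0,1,2,6,7,8$ \emph{positive} and the
cells $3,4,5,9,10,11$ \emph{negative}. Let $C$ be the symmetric matrix on
these $86$ points with zero diagonal, with entry $-1$
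\begin{itemize}
 \item between $(i,a)$ and $(j,b)$ when $b-a\in T_{ij}$, and
 \item between $\infty_2$ and each point of a negative cell,
\end{itemize}
and with all remaining entries $+1$. This is the matrix of \cite{Verma},
where $T_{ij}$ is recorded as the integer $\sum_{r\in T_{ij}}2^r$. We let
$C$ act on complex functions on the $86$ points.

\begin{lemma}\label{lem:const}
We have $C^2=85I$ on the $14$-dimensional space $W_0$ of functions that are
constant on every cell.
\end{lemma}

\begin{proof}
The block of $C$ between cells $i$ and $j$ has row sums
$7-2|T_{ij}|-\delta_{ij}$. With the positive cells listed first, these
numbers form the matrix
$\left(\begin{smallmatrix}X&Y\\ Y^\T&-X\end{smallmatrix}\right)$, where
\begingroup\small\setlength{\arraycolsep}{3.5pt}
\[
 X=\begin{pmatrix}
 -6&1&1&1&1&1\\ 1&-6&1&1&1&1\\ 1&1&6&-3&-3&-3\\
 1&1&-3&2&-1&-1\\ 1&1&-3&-1&2&-1\\ 1&1&-3&-1&-1&2
 \end{pmatrix},\qquad
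 Y=\begin{pmatrix}
 5&-1&-1&-1&-1&-1\\ -1&5&-1&-1&-1&-1\\ -1&-1&-1&1&1&1\\
 -1&-1&1&-5&5&1\\ -1&-1&1&1&-5&5\\ -1&-1&1&5&1&-5
 \end{pmatrix}.
\]
\endgroup
These two matrices have a common orthogonal basis of eigenvectors, in which
$\omega$ runs over both primitive cube roots of unity:
\[
 \begin{array}{l|cc}
 v&\text{eigenvalue $x$ of $X$}&\text{eigenvalue $y$ of $Y$}\\ \hline
 (1,1,1,1,1,1)&-1&0\\
 (1,-1,0,0,0,0),\ (2,2,-1,-1,-1,-1)&-7&6\\
 (0,0,3,-1,-1,-1)&9&-2\\
 (0,0,0,1,\omega,\omega^2)&3&4\omega-6
 \end{array}
\]
Orthogonality gives $Y^\T v=\bar yv$. Each $v$ after the first has sum zero.
Hence the functions $(v,0)$ and $(0,v)$, taken to vanish at $\infty_1$ and
$\infty_2$, span a plane on which $C$ acts as
$\left(\begin{smallmatrix}x&y\\ \bar y&-x\end{smallmatrix}\right)$. On each
of these five planes $C^2$ is the scalar $x^2+|y|^2=85$.

Let $u_+$ and $u_-$ be the indicator functions of the unions of the
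positive and of the negative cells. Let $e_1,e_2$ be those of
$\infty_1,\infty_2$, and put $e_\pm=e_1\pm e_2$. Then
\[
 Ce_\pm=\pm e_\pm+2u_\pm,\qquad Cu_\pm=42e_\pm\mp u_\pm .
\]
So $C^2$ is the scalar $1+84$ on the two remaining planes.
\end{proof}

The rest of the space is governed by the following identity, which is
proved in Section~\ref{sec:identity}.

\begin{proposition}\label{prop:N}
$N^2+N=21I$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $1\le k\le6$ let $W_k$ consist of the functions
$(i,a)\mapsto c_i\zeta^{ka}$ that vanish at $\infty_1$ and $\infty_2$. The
whole space is $W_0\oplus\dots\oplus W_6$. On $W_1$ the matrix $C$ acts on
the vector $(c_i)$ as $-I-2N$, whose square is $I+4(N^2+N)=85I$. On
$W_2,\dots,W_6$ it acts by the Galois conjugates of $-I-2N$, which have the
same square. Together with Lemma~\ref{lem:const} this gives $C^2=85I$.
Proposition~\ref{prop:graph} supplies the graph.
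\end{proof}

\section{The quadratic identity}\label{sec:identity}

We begin with the off-diagonal block of $N^2+N$.

\begin{lemma}\label{lem:linear}
$(E+I)B+BD=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sigma}, column $\sigma(j)$ of the left side is obtained by
priming column $j$. It is therefore enough to treat $j=6$ and $j=9$.
Reading off these two columns of $D$, we get $(BD)_{ij}=f_j(z_i)+g_j(w_i)$
for the additive maps
\begin{align*}
 f_6(z)&=[34]z-[256]z'-[146]z'',& g_6(w)&=-[1]w+[5]w'+[016]w'',\\
 f_9(z)&=-[6]z+[025]z'+[1]z'',& g_9(w)&=-[016]w+[146]w'+[345]w''.
\end{align*}
Write $\sum c_r\zeta^r$ as the word $c_0c_1\dots c_6$. Words are added digit
by digit. A constant word represents $0$, so we shift each word to make its
least digit $0$. On the powers of $\zeta$ the four maps take these values:
\[
 \begin{array}{c|cccc}
 r&f_6(\zeta^r)&g_6(\zeta^r)&f_9(\zeta^r)&g_9(\zeta^r)\\ \hline
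 0&2113210&1000011&2221120&0112321\\
 1&1021222&2102221&0010110&0101001\\
 2&1201222&2230111&1031212&1101232\\
 3&3112012&0000111&1201213&2212021\\
 4&2220220&1222102&0101001&3120022\\
 5&1221202&1100010&2212021&2132200\\
 6&0222022&0123211&1001100&1221202
 \end{array}
\]
Substituting $\be=-1-\al$ gives $E+I=U+\al V$ with integer matrices $U$
and $V$. Put $p=(UB)_{ij}$ and $q=(VB)_{ij}$. We must show that
\[
 p+\al q+f_j(z_i)+g_j(w_i)=0 .
\]
Digit $r$ of $\al q$ is $q_{r-1}+q_{r-2}+q_{r-4}$, up to the shift.

For example, let $(i,j)=(0,6)$. Then $p=-z_1-z_2+z_3+z_5=1110120$ and
$q=-z_1-z_2-z_4+z_5=2220222$, so $\al q=0222002$. Rows $0,1,2$ above give
$f_6(z_0)=1002321$, and rows $3,5,6$ give $g_6(w_0)=2110001$. The four
terms add up to $4444444$, which represents $0$. Table~\ref{tab:linear}
carries this out for all twelve pairs $(i,j)$.
\end{proof}

\begin{table}[htbp]
\centering
\caption{The twelve identities of Lemma~\ref{lem:linear}. The last column
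is the sum of the four before it.}\label{tab:linear}
\smallskip
\begin{tabular}{@{}ccc@{\qquad}cccc@{\qquad}c@{}}
\toprule
$i$&$j$&$q$&$p$&$\al q$&$f_j(z_i)$&$g_j(w_i)$&Sum\\
\midrule
0&6&2220222&1110120&0222002&1002321&2110001&4444444\\
1&6&3322021&1212130&1042310&2201103&1100012&5555555\\
2&6&1130111&1021211&0113203&2202020&3330232&6666666\\
3&6&0000200&2132220&0200022&3203202&0020111&5555555\\
4&6&1120201&1132220&0313223&3130212&3202122&7777777\\
5&6&0111122&0011010&3112012&2420422&0012111&5555555\\
\midrule
0&9&2221104&3221104&2415210&1040220&1101243&7777777\\
1&9&2221201&2100101&0323332&0000002&3132120&5555555\\
2&9&1000100&1011011&0210111&1111202&2112120&4444444\\
3&9&1110011&2010000&1122101&1110011&0202332&4444444\\
4&9&1110110&3111220&0121112&1302123&1021100&5555555\\
5&9&1102222&1001110&3210021&1122012&0222412&5555555\\
\bottomrule
\end{tabular}
\end{table}

The diagonal blocks are controlled by a property of $E$ alone. Since
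$\al^2+\al+2=0$, the ring $\Z[\al]/(\al)$ is $\F_2$, and $\be$ reduces
to $1$.

\begin{lemma}\label{lem:rigid}
The only matrix over $\Z[\al]$ that has zero diagonal and commutes with $E$
is the zero matrix. Moreover, $21I-E-E^2$ is nonsingular.
\end{lemma}

\begin{proof}
Let $P$ be the reduction of $E$ modulo $\al$. Its first powers over $\F_2$,
with rows written as binary words, are
\[
 \begin{array}{r|cccccc}
 &I&P&P^2&P^3&P^4&P^5\\ \hline
 &100000&111101&011000&011111&011100&110100\\
 &010000&011110&001101&111011&001010&111000\\
 &001000&000001&010001&001111&000010&111001\\
 &000100&101011&010100&110101&011001&001110\\
 &000010&111001&110011&001011&101001&101101\\
 &000001&010001&001111&000010&111001&110011\\ \hline
 \text{diagonal}&111111&110001&000111&011110&000001&111101
 \end{array}
\]
The six diagonals $d_0,\dots,d_5$ are linearly independent, because
$d_0,\ d_3,\ d_0+d_1,\ d_2,\ d_0+d_5,\ d_4$ are in echelon form. In
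particular, the minimal polynomial of $P$ has degree $6$. So $P$ has a
cyclic vector, and every matrix commuting with $P$ is a linear combination
of $I,P,\dots,P^5$. If such a combination has zero diagonal, then it is
zero.

Now suppose that a nonzero matrix over $\Z[\al]$ has zero diagonal and
commutes with $E$. Divide it by the highest power of $\al$ that divides all
its entries, and reduce modulo $\al$. The result is nonzero, has zero
diagonal and commutes with $P$, which is impossible.

Finally, $21I-E-E^2$ reduces to $I+P+P^2$. The rows of this matrix are
$000101$, $000011$, $011000$, $111011$, $001000$ and $011111$, and they are
linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:N}]
The matrix $F=N^2+N-21I$ is Hermitian. By Lemma~\ref{lem:linear} it is
block diagonal, with blocks $F_1=E^2+E+BB^*-21I$ and $F_2$. It commutes with
$N$, so
\[
 F_1E=EF_1\qquad\text{and}\qquad F_1B=BF_2 .
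\]
The entries of $BB^*$ are integer combinations of the sums
$\zeta^r+\zeta^{2r}+\zeta^{4r}\in\{3,\al,\be\}$, so $F_1$ has entries in
$\Z[\al]$.

The diagonal of $F_1$ is found by counting. If $z=\pm[T]$ and $|T|=m$, then
Parseval's identity gives $|z|^2+|z'|^2+|z''|^2=m(7-m)/2$. Hence $BB^*$ has
diagonal $(12,12,11,12,12,11)$. Since $|\al|^2=|\be|^2=2$, the matrix
$E^2+E$ has diagonal $(9,9,10,9,9,10)$. Thus $F_1$ has zero diagonal, and
Lemma~\ref{lem:rigid} gives $F_1=0$.

It follows that $BB^*=21I-E-E^2$, which is nonsingular by the same lemma.
So $B$ is nonsingular, and $BF_2=F_1B=0$ gives $F_2=0$.
\end{proof}

\section{The descendant graph}\label{sec:graph}

For completeness we include the standard passage from the matrix to the
graph \cite[\S8.2]{BvM}. Let $S$ be $C$ with the row and column of
$\infty_1$ removed, and let $J$ and $\one$ be the all-ones matrix and vector
of order $85$.

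\begin{proposition}\label{prop:graph}
The matrix $A=(J-I-S)/2$ is the adjacency matrix of a strongly regular
graph with parameters $(85,42,20,21)$.
\end{proposition}

\begin{proof}
Clearly $A$ is a symmetric $(0,1)$-matrix with zero diagonal. All
off-diagonal entries of $C$ in row $\infty_1$ equal $1$, so $C^2=85I$ yields
$S\one=0$ and $S^2+J=85I$. Hence $A\one=42\one$ and
\[
 4A^2=(J-I)^2+2S+S^2=82J+86I+2(J-I-2A).
\]
This rearranges to $A^2=42I+20A+21(J-I-A)$, as required.
\end{proof}

\end{document}
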